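# Scaling laws for the Ziv-Lempel entropy estimate at zero entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the block entropy of a source grows like $\log n$, entropy estimates based on compression tend to zero, and the quantity of interest is their rate of decay with the length $N$ of the sequence. Schürmann found this rate for the 1976 scheme of Lempel and Ziv, applied to the rabbit sequence and to the logistic map at the Feigenbaum point. For the dictionary scheme of 1978 he conjectured the order $\log N/\sqrt N$. We disprove the conjecture and show that the true order is $\log N/N^{1/3}$. The same law holds for every non-periodic linearly recurrent sequence. For the critical circle map we determine the order at every irrational rotation number, up to absolute constants. We also prove a general two-sided bound, by which a source with block entropy $d\log n$ and nearly uniform block frequencies has an estimate of order $\log N/N^{1/(d+2)}$.

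## 1. Introduction

The entropy of a symbol sequence is often estimated by compressing it. If $l_N$ bits are needed to encode the first $N$ symbols, one takes

$$h_N=\frac{l_N}{N}. \tag{1}$$

Two schemes of Lempel and Ziv are commonly used for this purpose, the LZ scheme of 1976 [1] and the ZL scheme of 1978 [2], also known as LZ78. For stationary ergodic sources both estimates converge to the entropy $h=\lim H_n/n$, where $H_n$ is the Shannon entropy of the blocks of length $n$. For memoryless sources the expected error of the ZL estimate is of order $1/\log N$ [3].

At the border between periodicity and chaos one has $h=0$, and these results do not give the rate. Two standard examples are the logistic map at the Feigenbaum point and the critical circle map at the golden rotation number, whose symbolic dynamics is the rabbit sequence. In both cases $H_n$ grows like $\log n$ [4,5]. Schürmann [6] constructed the LZ parsing of both sequences and obtained $h_N\propto(\log N)^2/N$. For the ZL scheme he conjectured $h_N\propto\log N/\sqrt N$.

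The LZ scheme and its close variants have since been treated for much larger classes, including standard Sturmian and episturmian words [7,8] and fixed points of morphisms [9]. Work on the ZL scheme has mainly concerned random sources or specially constructed strings. The scheme is known to be inefficient on strings of low entropy [10,11]. Its worst-case ratio to the smallest grammar is of order $(N/\log N)^{2/3}$ [12,13], and its performance can change drastically when a single symbol is prepended [14]. For the two sequences of [6] we know of no earlier lower bound beyond the one valid for all strings, which has exactly the conjectured order.

Here we determine the scaling of the ZL estimate. Section 3 gives a general bound and describes the parsing of all non-periodic linearly recurrent sequences. Section 4 treats the circle map at every irrational rotation number, and Section 5 treats the Feigenbaum point. Our upper bounds on the number of phrases use the familiar count of distinct words that goes back to [1,2]. The main contribution is the matching lower bounds.

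## 2. Ziv-Lempel coding

Let $S=(s_i)_{i\in\mathbb Z}$ be a sequence over a finite alphabet $A$, and write $s_i^j=s_i\dots s_j$. A finite block of $S$ is called a *factor*, and $p(n)$ is the number of factors of length $n$. A *left extension* of a factor $u$ is a word $z$ such that $zu$ is a factor. Right extensions are defined in the same way.

Only $s_1^N$ is encoded, and the symbols to its left are a convenience. A one-sided sequence in which every factor recurs can, by compactness, be continued to the left without creating new factors. Logarithms have base two, and $X\asymp Y$ means that $X/Y$ lies between two positive constants.

The ZL scheme cuts $s_1^N$ into *phrases* $w_1,\dots,w_c$, where $c=c(N)$. Each phrase is the shortest word, beginning at the current position, that is not yet a phrase. The last one may be cut short by the end of the string. The set of phrases is the *dictionary* $D$. We use only two of its properties:

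* **(P1)** The words $w_1,\dots,w_{c-1}$ are distinct.
* **(P2)** Every non-empty prefix of a phrase is a phrase.

The phrase $w_i$ is encoded by its last symbol and the index of the remaining prefix, which takes $\lceil\log i\rceil+\lceil\log|A|\rceil$ bits. Thus

$$l_N=c\log c+O(c). \tag{2}$$

Since $|w_i|\le i$, one always has $c\ge\sqrt{2N}-1$. Therefore $h_N\asymp c\log N/N$ for $N\ge2$, and the conjecture of [6] says that $c\asymp\sqrt N$.

This order does occur. If the prefixes of any infinite sequence are written one after another, then $|w_i|=i$ for all $i$ (compare [14]). A better lower bound must therefore use the structure of $S$.

We do this by looking one phrase to the left. A phrase of length $M$ forces $M$ phrases into the parsing, namely its prefixes. If $S$ has few factors, many of their left neighbours end in the same long word. By (P1) these neighbours are distinct, and by (P2) all their prefixes are phrases as well. In the absence of long repetitions this produces of the order of $M^2$ phrases.

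## 3. Parsing sequences with logarithmic block entropy

Let $f(n)$ be the largest number of occurrences in $s_1^N$ of a word of length $n$, overlaps included. Put

$$\tau=\max\{n: f(n)\ge n^2\},\qquad \kappa=\max_{n:\,f(n)\ge n}\frac{p(4n)f(n)}{N}. \tag{3}$$

Thus $\tau$ is the greatest length $n$ at which some word occurs $n^2$ times. The number $\kappa$ is bounded when the blocks of a given length have comparable frequencies and $p$ grows regularly. Taking $n=1$ shows that $\tau\ge1$ and $\kappa\ge1$.

**Theorem 1.** (Mean phrase length)
For every sequence $S$ and every $N\ge1$,

$$\frac{N}{800\,\kappa\,\tau}\le c(N)\le\frac{2\kappa N}{\tau}. \tag{4}$$

**Proof.** At most $N/\tau$ phrases have length at least $\tau$. By (P1), at most $1+(\tau-1)p(\tau)\le\tau p(\tau)$ phrases are shorter. Since $p(\tau)\le\kappa N/f(\tau)\le\kappa N/\tau^2$, the upper bound follows.

The lower bound rests on two lemmas, which will also be used later.

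***Lemma 1.*** (left neighbours)
Suppose that a phrase of length $M$ begins with a word $u$ of length $m\ge1$, and that $u$ has at most $E$ left extensions of length $n\ge1$. Then one of these extensions is a suffix of more than $(M-m)/E-n$ words of $D$.

***Proof.*** By (P2), the prefixes of lengths $m,\dots,M$ are phrases. Hence at least $M-m$ phrases $w_i$ with $i>1$ begin with $u$. At least $(M-m)/E$ of them are preceded in $S$ by the same word $z$ of length $n$.

Their left neighbours $w_{i-1}$ are distinct by (P1). Each neighbour either ends with $z$ or is one of the $n-1$ non-empty proper suffixes of $z$. (End of proof Lemma 1)

***Lemma 2.*** (cutting back)
Let $z=gg'$, with $g$ non-empty and $|g'|=r$, be a suffix of $\sigma$ words of $D$.

*(i)* The word $g$ occurs at least $\sigma(r+1)$ times in $s_1^N$.

*(ii)* If distinct occurrences of $g$ in $S$ start more than $r$ apart, then $c\ge\sigma(r+1)$.

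***Proof.*** Consider the $\sigma(r+1)$ pairs $(v,y)$ for which $vz\in D$ and $y$ is a prefix of $g'$, possibly empty. By (P2), $vgy\in D$. In the first phrase equal to $vgy$, mark the position where the displayed $g$ begins. This position determines the phrase and $|v|$, and hence the pair. So all marked positions are different, which proves (i).

If two different pairs give the same word $vgy=v'gy'$, then $|y|\ne|y'|$. That word then contains two occurrences of $g$ at distance at most $r$. This proves (ii). (End of proof Lemma 2)

Put $t=\tau+1$, so that $f(t)<t^2$. Fix an integer $\ell\ge t$, and let $Z$ be the number of phrases of length at least $4\ell$. We claim that

$$Z\le\frac{3\kappa tN}{2\ell^2}. \tag{5}$$

Assume $Z>0$. Let $u$ be the prefix of length $2\ell$ of one of these phrases, and let $E$ be its number of left extensions of length $2t-1$. By Lemma 1, one of them is a suffix of $\sigma>2\ell/E-2t$ words of $D$. Lemma 2(i), with $|g|=t$ and $r=t-1$, gives $\sigma t\le f(t)<t^2$. Hence $2\ell/E<3t$, that is,

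$$E>\frac{2\ell}{3t}. \tag{6}$$

Let $V$ be the set of words of length $\ell$ that start at one of the first $\ell$ positions of one of the $Z$ phrases. Counting these positions gives $Z\ell\le|V|f(\ell)$.

For each $v\in V$, fix a prefix $u$ as above and a decomposition $u=yvy'$ with $|y|<\ell$. For every left extension $z$ of $u$ of length $2t-1$, the factor $zyv$ is shorter than $4\ell$. Prolong it on the left to a factor of length $4\ell$. The result determines $v$, hence $y$, hence $z$. By (6),

$$p(4\ell)\ge|V|\,\frac{2\ell}{3t}\ge\frac{2Z\ell^2}{3t\,f(\ell)}.$$

The first $\ell$ symbols of a phrase of length at least $4\ell$ begin more than $3\ell$ phrases. Thus $f(\ell)\ge\ell$, and $p(4\ell)f(\ell)\le\kappa N$. This proves (5).

By (5), the phrases with length in $[4\ell,8\ell)$ cover at most $12\kappa tN/\ell$ symbols. Take $\ell_0=\lceil48\kappa t\rceil\le98\kappa\tau$ and sum over $\ell=\ell_0,2\ell_0,4\ell_0,\dots$. The phrases of length at least $4\ell_0$ cover at most $N/2$ symbols. The shorter ones cover the rest, so $c\ge N/(8\ell_0)\ge N/(784\kappa\tau)$. (End of proof Theorem 1)

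**Corollary 1.** Let $d\ge0$ and $a,b\ge1$. Suppose that, for every $n$, we have $p(n)\le an^d$ and distinct occurrences of a factor of length $n$ start at least $n^d/b$ apart. Then

$$c(N)\asymp N^{(d+1)/(d+2)},\qquad h_N\asymp\frac{\log N}{N^{1/(d+2)}}. \tag{7}$$

If the hypotheses hold only with $a,b=n^{o(1)}$, then $c(N)=N^{(d+1)/(d+2)+o(1)}$.

**Proof.** We have $f(n)\le1+bN/n^d$ and $f(1)\le N$. Therefore $f(n)\le2bN/n^d$ whenever $f(n)\ge n$. This gives $\kappa\le2\cdot4^dab$ and $\tau^{d+2}\le2bN$.

Conversely, if $n^{d+2}\le N/(2a)$, then

$$f(n)\ge\frac{N-n+1}{p(n)}\ge\frac{N}{2an^d}\ge n^2.$$

Hence $\tau\ge\frac12(N/2a)^{1/(d+2)}$, and (4) gives (7). Only lengths $n\le4N$ have been used, and the constants depend on $a,b$ through fixed powers. This proves the last statement. (End of proof Corollary 1)

With constant $a$ and $b$, every stationary source that emits only factors of $S$ gives each block of length $n$ probability at most $b/n^d$. Hence $H_n=d\log n+O(1)$. In this class the exponent of the ZL estimate is fixed by the slope of $H_n$ against $\log n$, and the conjectured law belongs to $d=0$.

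For an important class with $d=1$ we can describe the individual phrases. Call $S$ *linearly recurrent* with integer constant $K$ if, for all $n$, every factor of length $Kn$ contains every factor of length $n$. Fixed points of primitive substitutions have this property [15]. Examples are the Thue-Morse sequence, the rabbit sequence ($1\mapsto10$, $0\mapsto1$) and the Feigenbaum sequence ($1\mapsto10$, $0\mapsto11$).

**Theorem 2.** (Parsing)
Let $S$ be non-periodic and linearly recurrent with constant $K$, and let $w_1,w_2,\dots$ be the ZL parsing of $s_1s_2\dots$. There is $\gamma>0$, depending only on $K$, such that for every $k\ge1$

$$\gamma\sqrt k\le|w_k|\le\sqrt k/\gamma, \tag{8}$$

and every non-empty factor of length at most $\gamma\sqrt k$ is among $w_1,\dots,w_k$.

**Proof.** We first recall three standard facts [15], with their short proofs.

*(a)* $p(n)\le Kn$. This is immediate from the definition.

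*(b)* Distinct occurrences of a factor of length $n$ start more than $n/K$ apart. Indeed, two occurrences at distance $j\le n/K$ form a factor with period $j$ and length greater than $Kj$. It contains all factors of length $j$, so $p(j)\le j$. By the Morse-Hedlund theorem [16], $S$ would be periodic.

*(c)* A factor of length $m$ has at most $E=2K^2$ left extensions of any given length $n\le m$, and at most $E$ such right extensions. Indeed, all the extended words occur in one window of length $2Km$. By (b), the factor occurs there at most $1+(2K-1)K\le E$ times.

Take $N=|w_1\dots w_k|$, and let $M$ be the greatest length among these $k$ phrases. By (a), $k\le KM^2$. Put $n=\lfloor M/(4E)\rfloor$, so that

$$n\ge\frac{\sqrt{k/K}}{4E}-1. \tag{9}$$

If $n\ge1$, Lemma 1 with $m=\lfloor M/2\rfloor$ gives a word $z$ of length $n$ that is a suffix of more than $n$ words of $D$. By (b), Lemma 2(ii) applies with $r=\lfloor n/(2K)\rfloor$ and yields $k\ge n^2/(2K)$. Thus $M<4E(\sqrt{2Kk}+1)$, which also holds if $n=0$. This is the upper bound in (8).

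Now let $v$ be a factor of length $\lambda$, where $1\le\lambda\le\sqrt k/(20E^2K^{3/2})$. By (9), $n\ge2E(K\lambda+1)$.

Call an index $j$ with $\lceil n/2\rceil\le j<n$ *branching* if the prefix $z_1^j$ can be followed in $S$ by two different symbols. Each branching index gives a right extension of $z_1^{\lceil n/2\rceil}$, of length $\lfloor n/2\rfloor$, that first departs from $z$ at place $j+1$. By (c), there are at most $E-1$ branching indices.

There are at least $E(K\lambda+1)$ indices in all, so some $K\lambda$ consecutive ones are not branching. The corresponding symbols $z_{j+1}$ form a factor of length $K\lambda$, which contains $v$. Hence there is a $j$ such that every occurrence of $z_1^j$ in $S$ is followed by $v$.

Delete the last $n-j$ symbols from the words of $D$ that end with $z$. By (P2), this gives more than $n$ distinct phrases ending with $z_1^j$. At least $n$ of them have a right neighbour among $w_1,\dots,w_k$. Each such neighbour either begins with $v$ or is a proper prefix of $v$. The neighbours are distinct and $n\ge\lambda$, so one of them begins with $v$. By (P2), $v\in D$.

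Finally, $w_{k+1}\notin D$, so $|w_{k+1}|>\sqrt k/(20E^2K^{3/2})$. A sufficiently small $\gamma$ gives all the assertions. (End of proof Theorem 2)

Summing (8) gives $N\asymp c^{3/2}$. Every non-periodic linearly recurrent sequence therefore satisfies

$$h_N\asymp\frac{\log N}{N^{1/3}}. \tag{10}$$

## 4. Parsing the rabbit sequence and the other circle map sequences

The critical sine circle map with irrational rotation number $\alpha\in(0,1)$ is topologically conjugate to the rotation by $\alpha$ [17]. In the natural binary partition its itineraries are the Sturmian sequences

$$s_i=\begin{cases}1,&\theta+i\alpha \bmod 1\in[1-\alpha,1),\\0,&\text{otherwise.}\end{cases} \tag{11}$$

For $\alpha=(\sqrt5-1)/2$ and $\theta=0$ this is the rabbit sequence. With dots separating the ZL phrases, it begins

$$1.0.11.01.011.0110.10.110.101\dots$$

Write $\|x\|$ for the distance from $x$ to the nearest integer. Let $1=q_0<q_1<\dots$ be the distinct denominators of the continued fraction convergents of $\alpha$, and put $\eta_k=\|q_k\alpha\|$. For the rabbit sequence the $q_k$ are the Fibonacci numbers $1,2,3,5,\dots$. We use the following classical facts [18,19].

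* **(F1)** $\eta_k<1/q_{k+1}$, and $\|j\alpha\|\ge\eta_k$ for $0<j<q_{k+1}$.
* **(F2)** The points $0,-\alpha,\dots,-n\alpha$ cut the circle into $n+1$ half-open arcs. These arcs correspond bijectively to the factors of length $n$, and a factor starts at position $i$ exactly when $\theta+i\alpha$ lies in its arc. In particular, $p(n)=n+1$.
* **(F3)** For $k\ge1$ and $n=q_k+q_{k-1}-1$, each of these arcs has length $\eta_{k-1}$ or $\eta_k$. Hence, for $n\ge2q_k$, each has length at most $\eta_{k-1}$.

When the ratios $q_{k+1}/q_k$ are unbounded, $S$ is not linearly recurrent and the law (10) must be modified.

**Theorem 3.** (Parsing)
Let $S$ be given by (11). For $q_k^3\le N<q_{k+1}^3$ put

$$\Phi(N)=\max\Big(\sqrt{q_kN},\ \frac{N}{q_{k+1}}\Big).$$

Then, for every irrational $\alpha$, every $\theta$ and every $N\ge1$,

$$\tfrac1{28}\,\Phi(N)\le c(N)\le7\,\Phi(N). \tag{12}$$

For the rabbit sequence and every $N\ge1$,

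$$\tfrac17N^{2/3}\le c(N)\le3N^{2/3}. \tag{13}$$

**Proof.** For an arbitrary sequence, call a positive integer $q$ *admissible* if every factor of length $2q$ has the following two properties:

* **(A1)** Its distinct occurrences start at least $q$ apart.
* **(A2)** It has at most four left extensions of length $3q$.

***Lemma 3.*** If $q$ is admissible, the greatest phrase length $M$ satisfies

$$M\le14q+\frac{4c}{q}. \tag{14}$$

***Proof.*** We may assume $M\ge2q$. Lemma 1, with $m=2q$, $n=3q$ and $E=4$, gives a word of length $3q$ that is a suffix of $\sigma>(M-14q)/4$ words of $D$. Lemma 2(ii), with $|g|=2q+1$ and $r=q-1$, gives $c\ge\sigma q$. (End of proof Lemma 3)

***Lemma 4.*** Every $q_k$ is admissible for the sequence (11).

***Proof.*** For $q_0=1$, (A1) is trivial and (A2) follows from $p(3)=4$.

Let $k\ge1$ and $q=q_k$. By (F3), a factor $u$ of length $2q$ corresponds to a half-open arc $I$ of length at most $\eta_{k-1}$. Two occurrences at distance $j$ force $\|j\alpha\|<\eta_{k-1}$. By (F1), $j\ge q$, which is (A1).

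If $u$ starts at position $i$, then the $3q$ preceding symbols are determined by the location of $\theta+i\alpha\in I$ relative to the points $\alpha,2\alpha,\dots,3q\alpha$. Divide these points into three groups of $q$ consecutive multiples. By (F1), two points of one group are at distance at least $\eta_{k-1}$. So each group has at most one point in the interior of $I$, and $I$ is cut into at most four pieces. This is (A2). (End of proof Lemma 4)

Since $N\le cM$, the two lemmas give $N\le14q_jc+4c^2/q_j$ for every $j$. One of the two terms is at least $N/2$, so

$$c\ge\frac1{28}\min\Big(\frac N{q_j},\ \sqrt{q_jN}\Big).$$

For $j=k$ the minimum is $\sqrt{q_kN}$, because $q_k^3\le N$. For $j=k+1$ it is $N/q_{k+1}$, because $q_{k+1}^3>N$. This proves the lower bound in (12).

For the upper bound, put $q=q_k$ and call $i$ a *break* if $s_i\ne s_{i+q}$. At a break, $\theta+i\alpha$ lies in one of two fixed half-open arcs of length $\eta_k$, adjacent to $0$ and to $-\alpha$. By (F1), visits to either arc are at least $q_{k+1}$ steps apart. Hence at most $2N/q_{k+1}+2$ phrases contain a break.

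Any other phrase is determined by its length and by the $q$ symbols of $S$ that start at its first position. There are thus at most $q+1$ such words of each length. If $c'$ distinct ones are phrases, the $j$th shortest has length at least $j/(q+1)$, and therefore $N\ge c'^2/(2q+2)$. Allowing for a repeated last phrase,

$$c\le2\sqrt{qN}+\frac{2N}{q_{k+1}}+3\le7\,\Phi(N).$$

It remains to prove (13).

***Lemma 5.*** Suppose that $p(n)\le2n$ for all $n$, and that every interval $[y,2y]$ with $y\ge\frac12$ contains an admissible integer. Then (13) holds.

***Proof.*** The case $N=1$ is trivial. Otherwise $c\ge2$, and we can choose an admissible $q\in[y,2y]$ with $y=\sqrt{c/7}$. The right side of (14) is convex in $q$ and equals $6\sqrt{7c}$ at both endpoints. Hence $M<16\sqrt c$ and $N\le16c^{3/2}$. The lower bound follows from $16^{2/3}<7$.

For any positive integer $L$, (P1) gives

$$cL-N=\sum_{i=1}^c(L-|w_i|)\le L+\sum_{n<L}2n(L-n)=\frac{L^3+2L}{3}.$$

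Taking $L=\lceil N^{1/3}\rceil\le2N^{1/3}$ yields $c\le3N^{2/3}$. (End of proof Lemma 5)

Consecutive Fibonacci numbers have ratio at most two. By (F2) and Lemma 4, Lemma 5 applies to the rabbit sequence. (End of proof Theorem 3)

Inserting (13) into (2), we obtain for the rabbit sequence

$$\frac2{21}\le\liminf_{N\to\infty}\frac{N^{1/3}h_N}{\log N}\le\limsup_{N\to\infty}\frac{N^{1/3}h_N}{\log N}\le2. \tag{15}$$

For other rotation numbers the scaling depends on the irrationality exponent

$$\mu=1+\limsup_{k\to\infty}\frac{\log q_{k+1}}{\log q_k}\in[2,\infty].$$

**Corollary 2.** For every sequence (11), $c(N)/\sqrt N\to\infty$ and

$$\limsup_{N\to\infty}\frac{\log c(N)}{\log N}=\frac23,\qquad \liminf_{N\to\infty}\frac{\log c(N)}{\log N}=\frac{\mu}{2\mu-1}, \tag{16}$$

where the last value is $1/2$ if $\mu=\infty$. Moreover, (10) holds if and only if $\alpha$ has bounded partial quotients.

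**Proof.** The first assertion follows from $\Phi(N)\ge\sqrt{q_kN}$. Write $q=q_k$ and $Q=q_{k+1}$, with $k\ge1$. On $q^3\le N<Q^3$ we have $\Phi(N)\le N^{2/3}$, with equality at $N=q^3$.

Both $\Phi(N)/N^{2/3}$ and $\log\Phi(N)/\log N$ decrease up to $N=qQ^2$ and increase afterwards. Their minimal values are $(q/Q)^{1/3}$ and $(1+\rho)/(1+2\rho)$, where $\rho=\log Q/\log q$. The remaining assertions follow from (12). (End of proof Corollary 2)

Several rotations observed together realize the larger exponents of Corollary 1.

**Corollary 3.** Let $s_i\in\{0,1\}^d$ consist of the $i$th symbols of $d$ sequences (11), with rotation numbers $\alpha_1,\dots,\alpha_d$. For almost every $(\alpha_1,\dots,\alpha_d)$ and all initial phases, $c(N)=N^{(d+1)/(d+2)+o(1)}$.

**Proof.** Clearly $p(n)\le(n+1)^d$. By the Borel-Cantelli lemma, almost every vector satisfies, as $j\to\infty$,

$$\min_r\|j\alpha_r\|\ge j^{-1-o(1)},\qquad\max_r\|j\alpha_r\|\ge j^{-1/d-o(1)}.$$

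The first inequality and (F1) give $q_{k+1}\le q_k^{1+o(1)}$ in each coordinate. By (F1) and (F3), the arcs belonging to factors of length $n$ then have length at most $n^{-1+o(1)}$.

Two occurrences of one factor at distance $j$ therefore force $\max_r\|j\alpha_r\|\le n^{-1+o(1)}$. The second inequality gives $j\ge n^{d-o(1)}$, and Corollary 1 applies. (End of proof Corollary 3)

## 5. Ziv-Lempel parsing at the Feigenbaum point

The Feigenbaum sequence is the limit of the words [6]

$$a_0=1,\qquad a_1=10,\qquad a_{k+1}=a_ka_{k-1}a_{k-1}. \tag{17}$$

Its ZL parsing begins

$$1.0.11.10.101.01.110\dots$$

Let $\nu(i)$ be the exponent of $2$ in $i$. Then

$$s_i=1\quad\text{if and only if}\quad\nu(i)\text{ is even}, \tag{18}$$

since the prefixes of length $2^k$ of the sequence (18) satisfy (17). We put $s_0=1$ and $s_{-i}=s_i$. This creates no new factors, because the window around $0$ reappears around $4^k$ for large $k$. In statements about factors it therefore suffices to consider positive positions.

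**Theorem 4.** (Parsing)
For the Feigenbaum sequence and every $N\ge1$,

$$\tfrac17N^{2/3}\le c(N)\le3N^{2/3}. \tag{19}$$

**Proof.** We verify the hypotheses of Lemma 5. Let $q$ be a power of two. By (18), a symbol at a position not divisible by $q$ depends only on that position modulo $q$. The symbols $s_q,s_{2q},\dots$ form a copy of $s_1,s_2,\dots$ or of its complement. Also, $00$ and $1111$ are not factors, since $s_i=1$ for odd $i$ and $s_i=0$ for $i\equiv2\pmod4$.

***Lemma 6.*** Every power of two is admissible.

***Proof.*** Let $j>0$ be an integer not divisible by $q$, and put $r=\nu(j)$, so that $2^{r+2}\le2q$. Any $2q$ consecutive positions include an $i\equiv2^{r+1}\pmod{2^{r+2}}$. For this $i$ we have $\nu(i)=r+1$ and $\nu(i+j)=r$, so $s_i\ne s_{i+j}$. Hence all occurrences of a factor of length $2q$ start at positions congruent modulo $q$. This proves (A1).

Such an occurrence covers two multiples of $q$, and the $3q$ preceding positions contain three more. All other symbols of the extension are fixed by the residue class. It is therefore enough to show that a factor of length two has at most four left extensions of length three.

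The words of length three without $00$ are $010,011,101,110,111$. The first cannot precede a $0$, and the last cannot precede a $1$. This proves (A2). (End of proof Lemma 6)

Finally, given $n$, choose a power of two with $q\le n<2q$. A window of length $n$ contains two multiples of $q$ for $n-q$ residues of its starting position, and one multiple for the other $2q-n$ residues. Since $p(1)=2$ and $p(2)=3$,

$$p(n)\le3(n-q)+2(2q-n)=n+q\le2n.$$

Lemma 5 now gives (19). (End of proof Theorem 4)

By (2), the bounds (15) hold at the Feigenbaum point as well.

## 6. Conclusion

For both systems studied in [6], the ZL estimate has order $\log N/N^{1/3}$. This exceeds the conjectured order by a factor $N^{1/6}$ and is far above the order $(\log N)^2/N$ of the LZ estimate. A different coding of the pointers cannot restore the conjecture as long as each phrase costs at least one bit.

The cube-root law holds for all non-periodic linearly recurrent sequences. For the circle map it holds precisely at the rotation numbers with bounded partial quotients, and (12) gives the order at all the others. The square-root law holds at no irrational rotation number.

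Our bounds fix the order of growth but not the leading constant. We have not determined whether $c(N)/N^{2/3}$ converges for the rabbit sequence or the Feigenbaum sequence.
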